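\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Oi}{\mathcal{O}_\infty}
\newcommand{\cH}{\mathcal{H}}
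\newcommand{\cE}{\mathcal{E}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\bh}{\mathbf{h}}

\title{Locally compact group actions on Kirchberg algebras\\
and isometric shift-absorption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The dynamical Kirchberg--Phillips theorem of Gabe and Szab\'o classifies those amenable actions on Kirchberg algebras that are isometrically shift-absorbing. We determine which actions on unital Kirchberg algebras have this property. For an arbitrary second countable locally compact group, we characterize it by equivariant $\Oi$-stability and the ideal structure of crossed products, and we reduce the condition on ideals to connected Lie groups. For all totally disconnected groups and all abelian groups, we obtain criteria in terms of outerness, fixed point algebras and twisted crossed products.
\end{abstract}

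\tableofcontents

\section{Introduction}

Actions on Kirchberg algebras are classified in two steps. One first turns a weak freeness assumption into a supply of approximately central isometries, and one then uses these isometries to compare two actions. For $\Z$ this goes back to Nakamura \cite{Na}. Izumi and Matui \cite{IM1,IM2} carried out both steps for poly-$\Z$ groups. Their first step says that every outer action contains an approximately central copy of a model action on $\Oi$ (\cite[Lemma 5.2]{IM1}). The two conjectures on torsion-free amenable groups formulated in \cite{IM1} have since been settled (\cite{GS,New}).

Gabe and Szab\'o \cite{GS} completed the second step for every second countable locally compact group $G$. They classify by $KK^G$ the amenable actions that are \emph{isometrically shift-absorbing}, meaning that the central sequence algebra contains a Hilbert space of isometries carrying the regular representation. Thus the outcome of the first step is their hypothesis. It is equivalent to outerness when $G$ is discrete (\cite{IM0,GS}), and Izumi \cite{Iz} derived it from a condition on the fixed point algebra when $G$ is compact. For $G=\R^n$ it is equivalent to Kishimoto's Rohlin property (\cite{Ki3,GS}), which is again a condition on central sequences. The following problem is left open in the introduction of \cite{GS}. For flows, see also the last question in the introduction of \cite{Sz}.

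\begin{problem}
Characterize the isometrically shift-absorbing actions of locally compact groups on Kirchberg algebras in familiar terms.
\end{problem}

Our first answer applies to all groups.

\begin{thmA}[Corollary \ref{thmA}]
Let $\alpha$ be an amenable action of a second countable locally compact group $G$ on a unital Kirchberg algebra $A$. The following are equivalent.
\begin{enumerate}
\item $\alpha$ is isometrically shift-absorbing.
\item $\alpha$ is equivariantly $\Oi$-stable and, for every $G$-$C^*$-algebra $C$, each ideal of $(A\otimes C)\rtimes G$ has the form $(A\otimes I)\rtimes G$ with $I$ an invariant ideal of $C$.
\end{enumerate}
\end{thmA}

We call an action with this property of ideals \emph{separating}. Definition \ref{sep} gives a formulation that does not need amenability. Next we show that, apart from outerness, both properties are local.

\begin{thmB}[Theorems \ref{local} and \ref{Lie}]
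Let $\alpha:G\curvearrowright A$ be an action on a unital Kirchberg algebra and let $G_0\subset G$ be an open subgroup.
\begin{enumerate}
\item $\alpha$ is isometrically shift-absorbing if and only if it is pointwise outer and $\alpha|G_0$ is isometrically shift-absorbing.
\item Let $K$ be a compact normal subgroup of $G_0$. Then $\alpha$ is separating if and only if it is pointwise outer, $A^K$ is simple, $(A^K)'\cap A=\C$, and the action $G_0/K\curvearrowright A^K$ is separating.
\end{enumerate}
\end{thmB}

By the Gleason--Yamabe theorem, $G_0/K$ can always be taken to be a connected Lie group. When this Lie group is $\R^n$ with $n\geq0$, we reduce the problem further to the simplicity of twisted crossed products (Theorem \ref{main}). The two principal cases are as follows.

\begin{thmC}[Corollary \ref{tdlc}]
Let $G$ be totally disconnected and let $K\subset G$ be a compact open subgroup. An action of $G$ on a unital Kirchberg algebra $A$ is isometrically shift-absorbing if and only if it is pointwise outer, $A^K$ is purely infinite and simple, and $(A^K)'\cap A=\C$.
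\end{thmC}

\begin{thmD}[Corollary \ref{abelian}]
Let $G$ be abelian. An action of $G$ on a unital Kirchberg algebra $A$ is isometrically shift-absorbing if and only if it is equivariantly $\Oi$-stable and the twisted crossed product $A\rtimes_\omega H$ is simple for every closed subgroup $H\subset G$ and every circle-valued Borel $2$-cocycle $\omega$ on $H$.
\end{thmD}

Amenable actions satisfying these conditions are therefore classified by $KK^G$ (Corollary \ref{classify}). Two questions are not answered here; see Remark \ref{open}.

Several ideas are borrowed. The separation argument behind Theorem A follows the pattern of \cite{AH} and \cite{KR}. The use of pure states with type I orbits comes from Kishimoto \cite{Ki2} and Bratteli--Elliott--Kishimoto \cite{BEK}. Houdayer and Marrakchi \cite{HM} recently proved that outer flows with full Connes spectrum on the hyperfinite II$_1$ factor have the Rohlin property. Their key is a resonance phenomenon for bicentralizers, and Lemma \ref{resonance} is a version of it for relative commutants. Averaging a crossed product over the unitaries of an injective algebra, which replaces the bicentralizer in our proof, is an idea taken from Marrakchi \cite{Ma}.

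Section 2 fixes terminology and lists the quoted results. Theorem A is proved in Section 3. Section 4 studies the orbit of a generic pure state, and Section 5 uses it to prove Theorem B. Section 6 deals with $\R^n$, and Section 7 assembles the criteria.

\section{Preliminaries}

\subsection{Notation and terminology}

All groups are second countable and locally compact, and are equipped with left Haar measure. The letter $\lambda$ denotes both the left regular representation and the canonical unitaries of a crossed product. Crossed products are full, and $\lVert\cdot\rVert_r$ is the reduced norm. Representations are non-degenerate, and inner products are linear in the second variable. We put $A_\infty=\ell^\infty(A)/c_0(A)$.

An action $\alpha:G\curvearrowright A$ is \emph{pointwise outer} if $\alpha_g$ is outer for all $g\neq1$. It is \emph{equivariantly $\Oi$-stable} if it is cocycle conjugate to $\alpha\otimes\id_{\Oi}$. A \emph{column} over $A$ is a finite tuple $x=(x_i)$ in $A$, and $x^*ay$ means $\sum_ix_i^*ay_i$. We often use that every ideal of $A\otimes C$ has the form $A\otimes I$ when $A$ is simple and nuclear.

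\subsection{Isometric shift-absorption}

\begin{definition}[\cite{GS}]
An action $\alpha:G\curvearrowright A$ on a unital separable $C^*$-algebra is \emph{isometrically shift-absorbing} if there is a linear map $\fs:L^2(G)\to A_\infty\cap A'$ with $\alpha_g\circ\fs=\fs\circ\lambda_g$ and $\fs(\xi)^*\fs(\eta)=\langle\xi,\eta\rangle1$.
\end{definition}

This property is invariant under cocycle conjugacy. The elements $\fs(\xi)$ are represented by equicontinuous sequences (\cite{Br}), so the corresponding approximate relations hold uniformly on compact subsets of $G$. We rely on the following known results.

\begin{theorem}\label{known}
Let $A$ be a unital Kirchberg algebra.
\begin{enumerate}
\item Every unital completely positive map $A\to A$ is a pointwise limit of maps $a\mapsto v^*av$ with $v\in A$ an isometry \textup{(Kirchberg, see \cite[Section 6.3]{Ro})}.
\item A pointwise outer action of a countable discrete group on $A$ is isometrically shift-absorbing. An amenable isometrically shift-absorbing action on $A$ is equivariantly $\Oi$-stable \textup{(\cite[Section 3]{GS})}.
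\item A faithful action of a compact group $K$ on $A$ is isometrically shift-absorbing if $A^K$ is a Kirchberg algebra and $(A^K)'\cap A=\C$ \textup{(\cite{Iz})}.
\end{enumerate}
\end{theorem}

We call $\Phi:A\times G\to A$ \emph{approximable} if it is a limit, uniformly on compact sets, of functions $(a,g)\mapsto s^*a\alpha_g(s)$ with $s\in A$. Allowing columns $s$ defines \emph{approximable by columns}. For $\xi\in C_c(G)$ and a unital completely positive map $\kappa:A\to A$, put
\[
\Phi_{\xi,\kappa}(a,g)=\int_G\overline{\xi(h)}\,\xi(g^{-1}h)\,
\alpha_h\bigl(\kappa(\alpha_h^{-1}(a))\bigr)\,dh .
\]
We write $\Phi_\xi$ for $\Phi_{\xi,\id}$, so that $\Phi_\xi(a,g)=\langle\xi,\lambda_g\xi\rangle a$.

\begin{lemma}\label{approx}
Let $\alpha:G\curvearrowright A$ be an action on a unital Kirchberg algebra.
\begin{enumerate}
\item If $\Phi_\xi$ is approximable for all $\xi\in C_c(G)$ supported in some fixed neighborhood of $1$, then $\alpha$ is isometrically shift-absorbing.
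\item If $\alpha$ is isometrically shift-absorbing, then every $\Phi_{\xi,\kappa}$ is approximable.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $f_1,\dots,f_l\in C_c(G)$. If $s$ approximates $\Phi_\xi$, then the elements $s_j=\int f_j(h)\alpha_h(s)\,dh$ satisfy
\[
s_i^*a\alpha_g(s_j)\approx\langle f_i*\xi,\lambda_g(f_j*\xi)\rangle a .
\]
We can choose $\xi$ with $f_j*\xi$ close to $f_j$ in $L^2(G)$. Given an orthonormal basis $(\xi_j)_j$, a diagonal argument now yields $s_j\in A_\infty$ with $s_i^*a\alpha_g(s_j)=\langle\xi_i,\lambda_g\xi_j\rangle a$ for all $i,j,a,g$. These relations force $s_j\in A'$, and $\xi_j\mapsto s_j$ extends to the required map.

(2) By Theorem \ref{known} (1), we may assume $\kappa(a)=v^*av$. Put $\Xi(h)=\xi(h)\alpha_h(v)$. Then
\[
\Phi_{\xi,\kappa}(a,g)=\int\Xi(h)^*a\,\alpha_g(\Xi(g^{-1}h))\,dh .
\]
Approximate $\Xi$ in $L^2(G,A)$ by a finite sum $\sum_j\xi_j\otimes b_j$, and use a representing sequence of $\sum_j\fs(\xi_j)b_j$.
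\end{proof}

\begin{lemma}\label{perm}
Let $\alpha:G\curvearrowright A$ be an isometrically shift-absorbing action on a unital Kirchberg algebra.
\begin{enumerate}
\item $\alpha$ is pointwise outer, and its restrictions to closed subgroups are isometrically shift-absorbing.
\item If $K\subset G$ is compact and normal, then $G/K\curvearrowright A^K$ is isometrically shift-absorbing and $(A^K)'\cap A=\C$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) For $g\neq1$, $\alpha_g$ acts non-trivially on $A_\infty\cap A'$. The restriction of $\lambda$ to a closed subgroup is a multiple of the regular representation of that subgroup.

(2) For the first claim, restrict $\fs$ to $L^2(G/K)$ and average the representing sequences over $K$. For the second, apply Lemma \ref{approx} (2) to $\alpha|K$, with $\xi=1$ and with $\kappa$ a $K$-invariant state. The resulting elements are almost $K$-invariant almost isometries, so we may perturb them to isometries $s\in A^K$ with $s^*as\approx\kappa(a)1$. An element commuting with $A^K$ is therefore a scalar.
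\end{proof}

\section{Ideals of crossed products}

Here we prove Theorem A. Throughout this section, $A$ is unital, separable, simple and nuclear, and $\alpha:G\curvearrowright A$ is an action. A covariant representation of a diagonal action on $A\otimes C$ is written $(\pi,\rho,U)$, and its integrated form is written $\Pi$. The integrated form of $(\pi\otimes1,\rho\otimes1,U\otimes\lambda)$ is denoted by $\Pi\otimes\lambda$. If $\rho$ is faithful, then the representation of $A\otimes C$ is faithful, and Fell's absorption principle gives $\lVert(\Pi\otimes\lambda)(w)\rVert=\lVert w\rVert_r$.

\begin{definition}\label{sep}
We say that $\alpha$ is \emph{separating} if $\lVert w\rVert_r\leq\lVert\Pi(w)\rVert$ holds for every $G$-$C^*$-algebra $C$, every covariant representation $(\pi,\rho,U)$ of $A\otimes C$ with $\rho$ faithful, and every $w\in(A\otimes C)\rtimes G$.
\end{definition}

If $\alpha$ is amenable, the full and reduced crossed products of $A\otimes C$ coincide (\cite{BEW}). Dividing $C$ by $\ker\rho$, we see that $\alpha$ is then separating if and only if all ideals of $(A\otimes C)\rtimes G$ have the form $(A\otimes I)\rtimes G$, for every $C$.

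\begin{lemma}\label{delta}
Suppose that $\alpha$ is separating, and let $(\pi,U)$ be a covariant representation of $A$. Let $C$ consist of the elements of $\pi(A)'$ on which $\Ad U$ is norm continuous. Put $\mathcal{D}=\Pi((A\otimes C)\rtimes G)$, and let $\delta$ be the homomorphism on $\mathcal{D}$ given by $\Pi(w)\mapsto(\Pi\otimes\lambda)(w)$. Then for all $y_1,y_2\in\mathcal{D}$ and $c\in\pi(A)'$,
\[
y_1cy_2\in\mathcal{D}\quad\text{and}\quad
\delta(y_1cy_2)=\delta(y_1)(c\otimes1)\delta(y_2).
\]
\end{lemma}
\begin{proof}
For $f_1,f_2\in C_c(G)$, we have $U(f_1)cU(f_2)=\int k(g)U_g\,dg$, where
\[
k(g)=\int f_1(s)f_2(s^{-1}g)U_scU_s^*\,ds
\]
defines an element of $C_c(G,C)$. The same formula holds with $U\otimes\lambda$ and $c\otimes1$ in place of $U$ and $c$. This proves the claim for $y_1=d_1U(f_1)$ and $y_2=U(f_2)d_2$ with $d_i\in A\otimes C$. Elements of either form span a dense subspace of $\mathcal{D}$.
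\end{proof}

\begin{theorem}\label{char}
The following are equivalent.
\begin{enumerate}
\item $\alpha$ is separating.
\item Every $\Phi_\xi$ is approximable by columns.
\item $\alpha\otimes\id_{\Oi}$ is isometrically shift-absorbing.
\end{enumerate}
\end{theorem}
\begin{proof}
(2)$\Rightarrow$(1). If the column $x$ approximates $\Phi_\xi$ well enough, then
\[
\sum_i\langle\pi(x_i)\eta,\Pi(w)\pi(x_i)\eta\rangle
\approx\langle\eta\otimes\xi,(\Pi\otimes\lambda)(w)(\eta\otimes\xi)\rangle .
\]
Hence $\Pi\otimes\lambda$ is weakly contained in $\Pi$.

(2)$\Rightarrow$(3). Replace a column $x$ by $\sum_ix_i\otimes t_i$, where the $t_i\in\Oi$ are approximately central isometries with orthogonal ranges, and apply Lemma \ref{approx} (1).

(3)$\Rightarrow$(1). By (2)$\Rightarrow$(1), $\alpha\otimes\id_{\Oi}$ is separating. Tensoring $\Pi$ with a representation of $\Oi$ shows that $\alpha$ is separating.

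(1)$\Rightarrow$(2). For $f\in C_c(G)$, put $x^f=\int f(s)\alpha_s^{-1}(x)\,ds$ and $\xi^f=\int f(s)\lambda_s^{-1}\xi\,ds$. Fix finitely many $a_j\in A$ and $f_j,f_j'\in C_c(G)$. We claim that the tuple $(\langle\xi^{f_j},\xi^{f_j'}\rangle a_j)_j$ lies in the closure of the convex cone
\[
\bigl\{\bigl((x^{f_j})^*a_jx^{f_j'}\bigr)_j\bigm|x\text{ is a column}\bigr\}.
\]
By the Hahn--Banach theorem, it suffices to take $\omega_j\in A^*$ satisfying
\begin{equation}\label{HB}
\operatorname{Re}\sum_j\omega_j\bigl((x^{f_j})^*a_jx^{f_j'}\bigr)\geq0\quad\forall x\in A
\end{equation}
and to show $\operatorname{Re}\sum_j\langle\xi^{f_j},\xi^{f'_j}\rangle\omega_j(a_j)\geq0$.

Choose a positive functional dominating the Jordan components of all $\omega_j$, with GNS triple $(\pi_0,\cH_0,\Omega_0)$. Then $\omega_j=\langle\Omega_0,\pi_0(\cdot)c_j\Omega_0\rangle$ for some $c_j\in\pi_0(A)'$. Let $(\pi,U)$ be the induced representation on $L^2(G,\cH_0)$, given by
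\[
(\pi(a)\Xi)(s)=\pi_0(\alpha_s^{-1}(a))\Xi(s),\quad(U_g\Xi)(s)=\Xi(g^{-1}s),
\]
and use the notation of Lemma \ref{delta}. Let $W_j$ be the integral operator with kernel $\overline{f_j(s)}f'_j(t)\pi_0(a_j)c_j$. The substitution $t=g^{-1}s$ gives $W_j=\int k(g)U_g\,dg$ with $k\in C_c(G,C_0(G)\otimes\pi_0(A)c_j)$. By a partition of unity, $C_0(G)\otimes\pi_0(A)c_j$ lies in the closed span of $\pi(A)(C_0(G)\otimes c_j)$, which is contained in that of $\pi(A)C$. Hence $W_j\in\mathcal{D}$, and $\delta(W_j)$ has kernel
\[
\overline{f_j(s)}f'_j(t)\,\pi_0(a_j)c_j\otimes\lambda_{st^{-1}} .
\]
Put $W=\operatorname{Re}\sum_jW_j$ and $\Omega=1_Q\otimes\Omega_0$, where $Q$ is a compact set containing the supports of all $f_j,f_j'$. Let $P\in\pi(A)'$ be the projection onto $\overline{\pi(A)\Omega}$. The left side of \eqref{HB} equals $\langle\pi(x)\Omega,W\pi(x)\Omega\rangle$, so $PWP\geq0$. Applying Lemma \ref{delta} twice, we get
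\[
\delta(y)^*(P\otimes1)\delta(W)(P\otimes1)\delta(y)=\delta(y^*PWPy)\geq0
\quad\forall y\in\mathcal{D}.
\]
Letting $y$ run through an approximate unit gives $\langle\Omega\otimes\xi,\delta(W)(\Omega\otimes\xi)\rangle\geq0$. This is the required inequality, and the claim follows.

Now let $f\geq0$ have integral one and small support. Then $(x^f)^f=x^{f_1}$ for some $f_1\in C_c(G)$, and $\xi^{f_1}$ is close to $\xi$. For each $g$ there is $f_g\in C_c(G)$ with $\alpha_g(x^{f_1})=x^{f_g}$ and $\lambda_g\xi^{f_1}=\xi^{f_g}$. By the claim, we can choose $x$ such that $\lVert x^f\rVert\leq\lVert\xi\rVert_2+1$ and such that $(x^{f_1})^*a\alpha_g(x^{f_1})$ is close to $\langle\xi^{f_1},\lambda_g\xi^{f_1}\rangle a$ on any given finite set of pairs $(a,g)$. The bound on $x^f$ gives a modulus of continuity for $g\mapsto\alpha_g(x^{f_1})$ that does not depend on $x$. So the approximation can be made uniform on compact sets.
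\end{proof}

In particular, $\alpha$ is separating if and only if $\alpha\otimes\id_{\Oi}$ is, and isometrically shift-absorbing actions are separating. With Theorem \ref{known} (2), we obtain the following.

\begin{corollary}\label{thmA}
An amenable action $\alpha:G\curvearrowright A$ on a unital Kirchberg algebra is isometrically shift-absorbing if and only if it is equivariantly $\Oi$-stable and, for every $G$-$C^*$-algebra $C$, all ideals of $(A\otimes C)\rtimes G$ have the form $(A\otimes I)\rtimes G$.
\end{corollary}

\section{Generic pure states}

This section supplies the pure states needed in Section 5. Let $A$ be a unital Kirchberg algebra. Its pure state space $P(A)$ is Polish, and \emph{generic} means belonging to a comeager subset. The GNS triple of $\phi$ is $(\pi_\phi,\cH_\phi,\Omega_\phi)$. For an action $\alpha:G\curvearrowright A$, put
\[
\sigma_\phi=\int_G^\oplus\pi_\phi\circ\alpha_h^{-1}\,dh .
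\]

\begin{lemma}\label{generic}
Suppose that $\alpha$ is isometrically shift-absorbing. For generic $\phi$, the representations $\pi_\phi\circ\alpha_h$, $h\in G$, are pairwise inequivalent and $\sigma_\phi(A)''=L^\infty(G)\mathbin{\bar\otimes}B(\cH_\phi)$.
\end{lemma}
\begin{proof}
Fix disjoint compact sets $Q_0,Q_1\subset G$, a finite set $F\subset A$ and $\ep>0$. Consider the open set of those $\phi$ for which some positive contraction $e\in A$ satisfies
\[
\lvert\phi(b^*\alpha_h^{-1}(e)b)-j\,\phi(b^*b)\rvert<\ep
\quad\forall b\in F,\ h\in Q_j,\ j=0,1.
\]
We show that it is dense. Choose a unit vector $\xi\in C_c(G)$ such that $Q_0\supp\xi$ and $Q_1\supp\xi$ are disjoint. Choose orthonormal $\xi_1,\dots,\xi_l\in L^2(Q_1\supp\xi)$ such that the projection $p$ onto their span nearly fixes $\lambda_h\xi$ for all $h\in Q_1$. Then $e=\sum_i\fs(\xi_i)\fs(\xi_i)^*$ satisfies
\[
\fs(\xi)^*b^*\alpha_h^{-1}(e)b\,\fs(\xi)=\lVert p\lambda_h\xi\rVert^2b^*b .
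\]
Represent $\fs(\xi)$ by isometries $s_m$. For any $\phi_0\in P(A)$, the pure states $\phi_0(s_m^*\,\cdot\,s_m)$ converge to $\phi_0$ and eventually lie in the open set.

Intersect countably many such sets. For $\phi$ in the intersection and any disjoint compact $Q_0,Q_1$, there are positive contractions $e_m$ with $\pi_\phi(\alpha_h^{-1}(e_m))\to j$ strongly for $h\in Q_j$. This gives the inequivalence. Letting $Q_0$ exhaust $G\setminus Q_1$ gives $1_{Q_1}\in\sigma_\phi(A)''$. So $\sigma_\phi(A)''$ contains the diagonal algebra, and the second assertion follows because the fibers are irreducible.
\end{proof}

We will combine this with a standard consequence of the uniqueness of the central decomposition (\cite[Chapter 8]{Di}).

\begin{lemma}\label{disjoint}
Let $\sigma=\int^\oplus\pi_x$ and $\sigma'=\int^\oplus\pi'_y$ be direct integrals of irreducible representations of $A$ over standard measure spaces. If $\sigma(A)''$ contains the diagonal algebra and no $\pi_x$ is equivalent to any $\pi'_y$, then $\sigma$ and $\sigma'$ are disjoint.
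\end{lemma}

The next lemma lets us exclude uncountably many equivalences at once.

\begin{lemma}\label{01}
Let $Y$ be a Polish space and let $R\subset P(A)\times Y$ be analytic. Suppose that the section $R_\phi$ depends only on the unitary equivalence class of $\phi$ and is closed for generic $\phi$. If for each $y\in Y$ we have $y\notin R_\phi$ for generic $\phi$, then $R_\phi$ is empty for generic $\phi$.
\end{lemma}
\begin{proof}
Since $A$ is simple, every orbit of the unitary group in $P(A)$ is dense. For an open set $O\subset Y$, the set $\{\phi\mid R_\phi\cap O\neq\emptyset\}$ is analytic and invariant. It is therefore meager or comeager (\cite[8.46 and 21.6]{Ke}). Letting $O$ run through a countable base, we find a comeager set on which the $R_\phi$ are closed and meet the same basic open sets. There $R_\phi$ is constant, and its value contains no point $y$.
\end{proof}

\section{Reduction to Lie groups}

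The two parts of Theorem B are proved in the two subsections below.

\subsection{Open subgroups}

\begin{theorem}\label{local}
Let $\alpha:G\curvearrowright A$ be an action on a unital Kirchberg algebra and let $G_0\subset G$ be an open subgroup. Then $\alpha$ is isometrically shift-absorbing if and only if it is pointwise outer and $\alpha|G_0$ is isometrically shift-absorbing.
\end{theorem}
\begin{proof}
Necessity is Lemma \ref{perm}. For the converse, we first find a suitable pure state. Let
\[
S_\phi=\{g\in G\mid\phi\circ\alpha_g=\phi\circ\Ad u\text{ for some unitary }u\in A\}.
\]
This is the stabilizer of the class of $\pi_\phi$. By Lemma \ref{generic} for $G_0$, generically $S_\phi\cap G_0=\{1\}$, so that $S_\phi$ is a discrete, hence closed, subgroup. Fix $g\neq1$ and give $\langle g\rangle$ the discrete topology. By Theorem \ref{known} (2) and Lemma \ref{generic}, generically $g\notin S_\phi$. Lemma \ref{01} with $Y=G\setminus G_0$ now shows that $S_\phi=\{1\}$ generically.

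Fix such a $\phi$ which also satisfies the conclusion of Lemma \ref{generic} for $G_0$. Put $\pi=\pi_\phi$ and $\sigma=\int_{G_0}^\oplus\pi\circ\alpha_h^{-1}\,dh$. By Lemma \ref{disjoint}, $\sigma$ is disjoint from $\sigma\circ\alpha_g^{-1}$ for every $g\notin G_0$.

By Lemma \ref{approx} (1), it suffices to approximate $\Phi_\xi$ on $F\times Q$, where $\xi\in C_c(G_0)$ is a unit vector, $F\subset A$ is finite and $Q\subset G$ is compact. Let $F'$ consist of $1$ and the elements $a,a^*,aa^*$ for $a\in F$. Write $Q\setminus G_0\subset SQ_0$, with $S\subset G\setminus G_0$ finite and $1\in Q_0\subset G_0$ compact. We make three choices in turn.

Since $A$ is nuclear and $\pi(A)$ contains no non-zero compact operator, Voiculescu's theorem gives a finite rank projection $p$ and a unital completely positive map $\psi:B(p\cH_\phi)\to A$ such that $\kappa=\psi(p\pi(\cdot)p)$ is close to the identity on $\{\alpha_h^{-1}(a)\mid a\in F',\ h\in\supp\xi\}$.

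By disjointness and Kaplansky's density theorem, there is a positive contraction $e\in A$ such that $\sigma(d)$ is as close to $0$ in the strong topology as we like, where
\[
d=1-e+\sum_{g\in S}\alpha_g^{-1}(e).
\]
For $h\in Q_0$ we have
\[
\lVert\Phi_{\xi,\kappa}(\alpha_h^{-1}(d),1)\rVert
\leq\lVert\xi\rVert_\infty^2\int_{Q_0\supp\xi}\Tr\bigl(p\pi(\alpha_k^{-1}(d))p\bigr)\,dk ,
\]
and we choose $e$ so that the right side is small.

Finally, Lemma \ref{approx} (2) for $G_0$ gives $s\in A$ such that
\[
s^*a\alpha_h(s)\approx\Phi_\xi(a,h)\quad\forall a\in F',\ h\in(Q\cap G_0)\cup\{1\},
\]
and such that $s^*\alpha_h^{-1}(d)s\approx0$ for all $h\in Q_0$.

The first relation implies $s^*a\approx as^*$ for $a\in F$. The second implies $es\approx s$ and $e\alpha_{gh}(s)\approx0$ for $g\in S$ and $h\in Q_0$. Hence, for $k\in Q\setminus G_0$ and $a\in F$,
\[
s^*a\alpha_k(s)\approx as^*e\alpha_k(s)\approx0=\Phi_\xi(a,k).\qedhere
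\]
\end{proof}

\subsection{Compact normal subgroups}

\begin{proposition}\label{compact}
Let $\alpha:G\curvearrowright A$ be a pointwise outer action on a unital Kirchberg algebra, and let $K\subset G$ be a compact normal subgroup such that $A^K$ is a Kirchberg algebra. If $\alpha|K$ and the induced action $\bar\alpha:G/K\curvearrowright A^K$ are isometrically shift-absorbing, then $\alpha$ is separating.
\end{proposition}
\begin{proof}
Let $E:A\to A^K$ be the average over $K$. For $\phi\in P(A^K)$, let $(\tilde\pi,\tilde\cH,\Omega)$ be the GNS triple of $\phi\circ E$, and let $u$ be the canonical representation of $K$ on $\tilde\cH$. Write $\tilde\pi|A^K=\pi_\phi\oplus\pi^\circ$, where $\pi^\circ$ acts on the closure of $\tilde\pi(\ker E)\Omega$.

\emph{Step 1. For each $t\in G/K$, generically $\pi_\phi\circ\bar\alpha_t$ is not contained in $\pi^\circ$.}
Let $t=g^{-1}K$, and topologize the group $K\langle g\rangle$ so that $K$ is open. Its action is isometrically shift-absorbing by Theorem \ref{local}. Given $\phi_0\in P(A^K)$, apply Lemma \ref{approx} (2) with $\xi=1_K$ and $\kappa=\phi_0\circ E$. As in Lemma \ref{perm}, we obtain isometries $s\in A^K$ with
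\[
s^*x s\approx\phi_0(x)1\quad(x\in A^K),\qquad s^*a\alpha_g(s)\approx0\quad(a\in\ker E)
\]
on any given finite sets. A pure state of $A^K$ taking the value $1$ at $ss^*$ is close to $\phi_0$. So for $a\in\ker E$ and $\ep>0$, the open set
\[
\{\phi\mid\phi(e)>1-\ep\text{ and }\lVert ea\alpha_g(e)\rVert<\ep\text{ for some projection }e\in A^K\}
\]
is dense. A generic $\phi$ lies in all these sets, for $a$ in a countable dense subset of $\ker E$. Suppose that a unit vector $\eta$ in the space of $\pi^\circ$ induced the state $\phi\circ\bar\alpha_t$. Then $\tilde\pi(e)\Omega\approx\Omega$ and $\tilde\pi(\alpha_g(e))\eta\approx\eta$. So $\langle\Omega,\tilde\pi(a)\eta\rangle=0$ for all $a\in\ker E$, which is absurd.

\emph{Step 2. Generically no $\pi_\phi\circ\bar\alpha_t$ is contained in $\pi^\circ$.}
By Step 1 with $t=1$, generically the commutant of $\tilde\pi(A)$ preserves $\cH_\phi$, and so $\tilde\pi$ is irreducible. Averaging over $K$ then gives $\tilde\pi(A^K)''=u(K)'$. Thus, for each non-trivial $\nu\in\hat K$, the subrepresentation $\pi_\nu$ of $\pi^\circ$ on the $\nu$-isotypic subspace is a multiple of an irreducible representation. Let $A_\nu\subset A$ be the corresponding spectral subspace, and put
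\[
R^\nu=\{(\phi,t)\mid\phi\circ\bar\alpha_t=\phi(E(a^*\,\cdot\,a))\text{ for some }a\in A_\nu\}.
\]
This set is analytic, and its sections depend only on the class of $\phi$. When $\tilde\pi$ is irreducible, Kadison's transitivity theorem shows that $t\in R^\nu_\phi$ if and only if $\pi_\phi\circ\bar\alpha_t$ is contained in $\pi_\nu$. By Lemma \ref{generic} for $\bar\alpha$, generically $R^\nu_\phi$ has at most one point. So Lemma \ref{01} applies to each $R^\nu$, and Step 2 follows.

Fix a generic $\phi$. By Lemma \ref{generic} and Lemma \ref{disjoint}, the representations
\[
\sigma=\int_{G/K}^\oplus\pi_\phi\circ\bar\alpha_t^{-1}\,dt,\qquad
\sigma^\circ=\int_{G/K}^\oplus\pi^\circ\circ\bar\alpha_t^{-1}\,dt
\]
of $A^K$ are disjoint.

\emph{Step 3. For $\xi\in C_c(G/K)$, the function $\Psi(a,g)=\Phi_{\xi,\phi}(E(a),gK)$ is approximable.}
Here $\Phi_{\xi,\phi}$ refers to $\bar\alpha$ and is scalar-valued. By Lemma \ref{approx} (2), it is approximable by elements $s\in A^K$. We must arrange in addition that $s^*a\alpha_g(s)\approx0$ for $g$ in a compact set $Q$ and for finitely many $a\in\ker E$. We may assume that each $a$ lies in a finite sum of spectral subspaces.

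For a positive contraction $e\in A^K$, the element $z=aea^*$ lies in a finite sum of spectral subspaces that does not depend on $e$. Hence $z=\int_K\chi(k)\alpha_k(z)\,dk$ for a real continuous function $\chi$ independent of $e$, and so $z\leq\lVert\chi\rVert_\infty E(z)$. Choose $e$ with $\sigma(e)$ strongly close to $1$ and $\sigma^\circ(e)$ strongly close to $0$. Then $\Phi_{\xi,\phi}(\alpha_g^{-1}(1-e),1)$ is small, uniformly for $g\in Q$. Moreover,
\[
\Phi_{\xi,\phi}(E(aea^*),1)=\langle\eta,\sigma^\circ(e)\eta\rangle,
\quad\text{where }\eta(t)=\xi(t)\tilde\pi(\alpha_{c(t)}^{-1}(a^*))\Omega
\]
and $c:G/K\to G$ is a Borel section. So this number is small too. Now choose $s$ approximating $\Phi_{\xi,\phi}$ on these elements as well. Then $e\alpha_g(s)\approx\alpha_g(s)$ and $s^*ae\approx0$, which gives $s^*a\alpha_g(s)\approx0$.

\emph{Step 4.}
Let $(\sigma',U')$ be the covariant representation of $(A,G)$ induced from $(\tilde\pi,u)$. Then $\Psi(a,g)=\langle\zeta,\sigma'(a)U'_g\zeta\rangle$ for $\zeta(h)=\xi(hK)\Omega$. As $\xi$ varies, these vectors form a cyclic set for $\sigma'(A)$.

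Let $(\pi,\rho,U)$ be a covariant representation of $A\otimes C$ with $\rho$ faithful, and let $\Pi'$ be the integrated form of $(\sigma'\otimes1,1\otimes\rho,U'\otimes U)$. For $s$ as in Step 3 and any vector $\eta$,
\[
\langle\pi(s)\eta,\Pi(w)\pi(s)\eta\rangle\approx\langle\zeta\otimes\eta,\Pi'(w)(\zeta\otimes\eta)\rangle .
\]
Hence $\Pi'$ is weakly contained in $\Pi$. But $\Pi'$ is induced from the representation $(\tilde\pi\otimes1,1\otimes\rho,u\otimes U|K)$ of $(A\otimes C)\rtimes K$, which is faithful because $\alpha|K$ is separating. By continuity of induction and induction in stages, $\Pi'$ weakly contains the regular representation.
\end{proof}

\begin{theorem}\label{Lie}
Let $\alpha:G\curvearrowright A$ be an action on a unital Kirchberg algebra, let $G_0\subset G$ be an open subgroup and let $K\subset G_0$ be a compact normal subgroup. Then $\alpha$ is separating if and only if it is pointwise outer, $A^K$ is simple, $(A^K)'\cap A=\C$, and $G_0/K\curvearrowright A^K$ is separating.
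\end{theorem}
\begin{proof}
Each of these conditions holds for $\alpha$ if and only if it holds for $\alpha\otimes\id_{\Oi}$. So we may replace $\alpha$ by the latter action. By Theorem \ref{char}, ``separating'' then means ``isometrically shift-absorbing''.

Necessity follows from Lemma \ref{perm}; note that $A^K$ is a corner of the simple algebra $A\rtimes K$. Conversely, $A^K$ is a Kirchberg algebra, so $\alpha|K$ is isometrically shift-absorbing by Theorem \ref{known} (3). Apply Proposition \ref{compact} to $G_0$, and then Theorem \ref{local}.
\end{proof}

\section{Actions of vector groups}

The goal of this section is Theorem \ref{vector}. Let $V=\R^n$, identified with its dual by $e^{ip\cdot t}$. Equip $X=V\times V$ with the symmetric form
\[
\langle(t,p),(s,q)\rangle=p\cdot s+q\cdot t ,
\]
and put $S^\perp=\{\mu\in X\mid\langle\mu,S\rangle\subset2\pi\Z\}$ for $S\subset X$. For actions $\alpha:V\curvearrowright A$ and $\gamma:V\curvearrowright C$, the group $X$ acts on $D=(A\otimes C)\rtimes V$ by
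\[
\theta_{(t,p)}((a\otimes c)\lambda_s)=e^{ip\cdot s}(\alpha_t(a)\otimes c)\lambda_s .
\]
The same formula applies to von Neumann crossed products. The subgroup $0\times V$ acts by the dual action. When $A$ is simple and nuclear, Takai duality shows that an ideal of $D$ is invariant under the dual action if and only if it has the form $(A\otimes I)\rtimes V$. We call such ideals \emph{trivial}. Our hypothesis is the following.
\begin{itemize}
\item[(T)] For every closed subgroup $H\subset V$ and every real bilinear form $\varsigma$ on $V$, the twisted crossed product $A\rtimes_\omega H$ with $\omega=e^{i\varsigma}$ is simple.
\end{itemize}

\subsection{Relative commutants}

\begin{lemma}\label{resonance}
Let $V$ act continuously on a von Neumann algebra $M$, ergodically on its center. Put $N=M\rtimes V$ and $R=M'\cap N$. Then the kernel $\Lambda$ of the action $\theta:X\curvearrowright R$ satisfies $\Lambda^\perp\subset\Lambda$.
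\end{lemma}
\begin{proof}
The fixed point algebra of the dual action is $M$, so $\theta$ is ergodic on $R$. Let $f$ be a Schwartz function on $X\times X$ whose Fourier transform
\[
\hat f(\nu,\nu')=\int f(\mu,\mu')e^{i\langle\mu,\nu\rangle+i\langle\mu',\nu'\rangle}\,d\mu\,d\mu'
\]
has compact support. Write $\nu=(t,q)$ and $\nu'=(t',q')$, and define $f_1$ by $\hat f_1=e^{iq'\cdot t}\hat f$. We claim that
\begin{equation}\label{braid}
\int f(\mu,\mu')\theta_\mu(z)\theta_{\mu'}(y)
=\int f_1(\mu,\mu')\theta_{\mu'}(y)\theta_\mu(z)\quad\forall z\in N,\ y\in R .
\end{equation}
Both sides are linear and $\sigma$-weakly continuous in $z$, so we may assume $z=a\lambda_t$ with $a\in M$. Since $R$ commutes with $M$,
\[
\theta_\mu(z)\theta_{\mu'}(y)=\theta_{\mu'+(t,0)}(y)\theta_\mu(z).
\]
For $\mu=(s,p)$ we have $\theta_\mu(z)=e^{ip\cdot t}\alpha_s(a)\lambda_t$, so integration in $p$ evaluates the partial Fourier transform at $t$. Translating $\mu'$ by $(t,0)$ multiplies $\hat f$ by $e^{iq'\cdot t}$. This proves \eqref{braid}.

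For $z,y\in R$, we can apply \eqref{braid} a second time with the roles exchanged. We find that its left side is unchanged when $\hat f$ is multiplied by $e^{i\langle\nu,\nu'\rangle}$. Hence it vanishes whenever $e^{i\langle\nu,\nu'\rangle}\neq1$ on $\supp\hat f$.

Suppose $\langle\nu,\nu'\rangle\notin2\pi\Z$. Choose Schwartz functions $k,k'$ on $X$ whose Fourier transforms are non-zero at $\nu,\nu'$ respectively and are supported near these points. Writing $\theta_k=\int k(\mu)\theta_\mu\,d\mu$, we get $\theta_k(R)\theta_{k'}(R)=0$. The supremum of the range projections of $\theta_{k'}(R)$ is $\theta$-invariant, and hence is $0$ or $1$. So $\theta_k$ or $\theta_{k'}$ vanishes on $R$. Therefore the Arveson spectrum $S$ of $\theta|R$ satisfies $S\subset S^\perp=\Lambda$. As $\Lambda^\perp$ is the closed subgroup generated by $S$, the lemma follows.
\end{proof}

\subsection{Invariant ideals}

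For an ideal $J\subset D$ and an open neighborhood $O$ of $0$ in $X$ or in $0\times V$, put
\[
J^O=\bigcap_{\mu\in O}\theta_\mu^{-1}(J).
\]
If $w\in J$ is positive and $\ep>0$, then $(w-\ep)_+\in J^O$ for all small $O$. Thus $J=0$ if all $J^O$ vanish.

\begin{lemma}\label{invariant}
Let $A$ be separable, simple and nuclear, not necessarily unital, and suppose that $\alpha$ satisfies \textup{(T)}. If $\Lambda\subset X$ is a closed subgroup with $\Lambda^\perp\subset\Lambda$, then every $\Lambda$-invariant ideal $J$ of $D$ is trivial.
\end{lemma}
\begin{proof}
We use induction on $n$, the case $n=0$ being clear. The closed subgroup $\Lambda^\perp$ is discrete or contains a line.

\emph{Case 1: $\Lambda^\perp$ is discrete.}
The ideal $\bigcap_{\mu\in X}\theta_\mu(J)$ is trivial. Passing to a quotient of $C$, we may assume that it is zero. We show $J^O=0$ for every neighborhood $O\subset X$ of $0$. Since $X/\Lambda$ is compact, there are finitely many $\mu_j\in X$ with $\bigcap_j\theta_{\mu_j}(J^O)=0$.

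Let $T$ be the countable set of non-zero first coordinates of points of $\Lambda^\perp$. By (T) for $H=\Z t$, $\alpha_t$ is outer for $t\neq0$. So every non-zero hereditary subalgebra contains a positive element $e$ of norm one with $\lVert ea\alpha_t(e)\rVert$ arbitrarily small, for any given $a\in A$ (\cite[Lemma 1.1]{Ki1}). Inductively, choose positive elements $e_k$ of norm one with $e_ke_{k+1}=e_{k+1}$ and
\[
\liminf_k\lVert e_ka\alpha_t(e_k)\rVert=0\quad\forall a\in A,\ t\in T .
\]
Take a pure state equal to $1$ on every $e_k$, with GNS representation $\pi$ and cyclic vector $\Omega$. A vector $\eta$ fixed by all $\pi(\alpha_t(e_k))$ satisfies $\langle\Omega,\pi(A)\eta\rangle=0$. Hence $\pi\circ\alpha_t$ is not equivalent to $\pi$ for $t\in T$.

Let $M_1$ and $M_2$ be the von Neumann algebras generated by $\int^\oplus\pi\circ\alpha_s\,ds$ and $\int^\oplus\rho\circ\gamma_s\,ds$, where $\rho$ is a faithful representation of $C$. Then $D$ is a weakly dense subalgebra of $(M_1\mathbin{\bar\otimes}M_2)\rtimes V$, to which $\theta$ extends. The support projection $r$ of $J^O$ is central and is fixed by $\Lambda$.

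Consider its Fourier coefficient at $(t,q)\in\Lambda^\perp=(X/\Lambda)^\wedge$. It is central and has the form $x\lambda_t$ with $x\in M_1\mathbin{\bar\otimes}M_2$. So every slice $x'\in M_1$ of $x$ satisfies $ax'=x'\alpha_t(a)$ for $a\in A$. Almost every fiber of $x'$ intertwines $\pi\circ\alpha_{s+t}$ with $\pi\circ\alpha_s$, so $x=0$ unless $t=0$. Thus $r$ is fixed by the dual action.

It follows that the ideal $\{w\in D\mid wr=w\}$ is trivial, and in particular $\theta$-invariant. Its support is $r$, so $r$ is $\theta$-invariant. Then $r=\prod_j\theta_{\mu_j}(r)=0$, as required.

In the remaining cases, $\Lambda^\perp$ contains a line $L=\R(t_0,p_0)$. Then $L\subset\Lambda\subset L^\perp$ and $p_0\cdot t_0=0$, and the subgroup $\Lambda/L$ of $L^\perp/L$ again contains its annihilator.

\emph{Case 2: $t_0=0$.}
Let $V_1$ be the orthogonal complement of $p_0$. Write $D=D_1\rtimes\R$ with $D_1=(A\otimes C)\rtimes V_1$. Invariance under $L$ means that $J=J_1\rtimes\R$ for an ideal $J_1$ of $D_1$. The action of $L^\perp/L\cong V_1\times V_1$ on $D_1$ is the action $\theta$ for $V_1$, and $J_1$ is invariant under $\Lambda/L$. By induction $J_1$ is trivial, and so is $J$.

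\emph{Case 3: $t_0\neq0$.}
Let $V_1$ be the orthogonal complement of $t_0$. In $D\rtimes_\theta L$, let $v_r$ implement $\theta_{r(t_0,p_0)}$, and put $w_r=v_r^*\lambda_{rt_0}$. Then $A$ with $(v_r)_r$ and $C$ with $(w_r)_r$ generate commuting crossed products $A_1=A\rtimes\R$ and $C_1=C\rtimes\R$, and
\[
D\rtimes_\theta L=(A_1\otimes C_1)\rtimes V_1,\qquad
\lambda_sv_r\lambda_s^*=e^{-irp_0\cdot s}v_r\quad(s\in V_1).
\]
A twisted crossed product of $A_1$ by $H\subset V_1$ as in (T) is one of $A$ by $\R t_0+H$. So $V_1\curvearrowright A_1$ satisfies (T).

Every class in $L^\perp/L$ has a unique representative $(t,p)$ with $t\in V_1$. Let $\bar p$ be the projection of $p$ to $V_1$. Then $(t,p)\mapsto(t,\bar p)$ identifies $L^\perp/L$ with $V_1\times V_1$ and preserves the forms. Extend $\theta_{(t,p)}$ to $D\rtimes L$ by $v_r\mapsto e^{-irp_0\cdot t}v_r$. The extension fixes $w_r$, because $p\cdot t_0+p_0\cdot t=0$. Hence it is the automorphism $\theta_{(t,\bar p)}$ of $(A_1\otimes C_1)\rtimes V_1$. It preserves $J\rtimes L$ when $(t,p)\in\Lambda$.

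By induction, $J\rtimes L=(A_1\otimes I_1)\rtimes V_1$ for some ideal $I_1$. For $q\in V$, this ideal is invariant under the automorphism that fixes $A$ and $C_1$ and multiplies $v_r$ by $e^{irq\cdot t_0}$ and $\lambda_s$ by $e^{iq\cdot s}$. On $D$ this automorphism is $\theta_{(0,q)}$. So $J$ is trivial.
\end{proof}

\subsection{Averaging}

Write $\lambda_t=e^{it\cdot\bh}$, and put $B=A\rtimes V$. Spectra are normalized so that an element with $\alpha_t(x)=e^{it\cdot p}x$ has spectrum $\{p\}$.

\begin{lemma}\label{columns}
Suppose that $A$ is unital and $B$ is simple. For each $k\in V$ there is a column $x_k$ over $A$ such that $1/2\leq x_k^*x_k\leq1$ and the entries of $x_k$ have spectrum in $k+[-1,1]^n$.
\end{lemma}
\begin{proof}
Let $B$ act on the Hilbert module $L^2(V,A)$ by $(a\Xi)(s)=\alpha_{-s}(a)\Xi(s)$ and $(\lambda_t\Xi)(s)=\Xi(s-t)$. The action $(\beta_t\Xi)(s)=\alpha_t(\Xi(s+t))$ commutes with $B$, and $\beta_t\lambda_t$ applies $\alpha_t$ pointwise.

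Put $I=[-1/2,1/2]^n$, and take a unit vector $\zeta\in L^2(V)$ with Fourier transform supported in $I$. Choose $f,g\in C_c(V)$ with $f\neq0$ supported in $k+I$, and with $0\leq g\leq1$ and $g(\bh)\zeta=\zeta$. As $B$ is simple, there is a column $y$ over $f(\bh)B$ with $y^*y$ close to $g(\bh)$. Then $\langle y\zeta,y\zeta\rangle$ is close to $1$. The $\beta$-spectrum of $y\zeta$ lies in $I$ and its $\lambda$-spectrum lies in $k+I$, so its $\alpha$-spectrum lies in $k+2I$. Expand $y\zeta$ in an orthonormal basis of $L^2(V)$, keep finitely many coordinates, and rescale.
\end{proof}

\begin{theorem}\label{vector}
Let $A$ be unital, separable, simple and nuclear. Every action $\alpha:V\curvearrowright A$ satisfying \textup{(T)} is separating.
\end{theorem}
\begin{proof}
It suffices to show that every primitive ideal $J$ of $D$ is trivial. Let $J=\ker\Pi$, where $\Pi$ is the integrated form of an irreducible triple $(\pi,\rho,U)$ on $\cH$. We may assume that $\rho$ is faithful. We then have to show $J^O=0$ for every neighborhood $O$ of $0$ in $0\times V$, which we identify with $V$.

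Represent $D$ and its multipliers on $L^2(V,\cH)$ by $\int^\oplus\Pi\circ\theta_{(0,q)}\,dq$. There $A$ generates $M\cong\pi(A)''$, and $B$ generates $N\cong M\rtimes V$. Since $\Pi$ is irreducible, $V$ acts ergodically on the center of $M$. Let $R$ and $\Lambda$ be as in Lemma \ref{resonance}.

The action $\theta$ on $N$ is implemented by the $\lambda_t$ and the translations in $q$, and these normalize $M$. Since $M$ is injective, it has Schwartz's property P (\cite{Co}). Thus the point-weakly closed convex hull of $\{\Ad u\mid u\in M\text{ unitary}\}$, acting on $B(L^2(V,\cH))$, contains maps with range in $M'$. These maps form a compact convex set. By the Markov--Kakutani theorem, one of them, say $\cE$, commutes with the spatially implemented action of $X$. It is $M'$-bimodular and maps $N$ into $R$. Therefore
\begin{equation}\label{Liouville}
\cE\circ\theta_\mu=\cE\quad\text{on }N,\quad\forall\mu\in\Lambda .
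\end{equation}

The map $\cE$ may annihilate $B$, so we first spread elements over all spectral values of $\bh$. For $m\in\mathbb{N}$ and $k\in\Z^n$, let $P_{m,k}$ be the spectral projection of $\bh$ for $[-m,m)^n-k$, and put $P_m=P_{m,0}$. Then $\sum_kP_{m,k}=(2m)^n$. The columns of Lemma \ref{columns} satisfy
\[
P_mx_k=P_mx_kP_{m+1,k},\qquad P_mx_kP_{m-1,k}=x_kP_{m-1,k}.
\]
Call an operator $y$ \emph{localized} if $y=P_myP_m$ for some $m$. For such $y$, the sum
\[
T(y)=\sum_{k\in\Z^n}x_k^*yx_k
\]
converges strongly, and $\lVert T(y)\rVert\leq(2m+2)^n\lVert y\rVert$. For a unit vector $\eta$, the triangle inequality gives
\[
\langle\eta,T(P_m)\eta\rangle^{1/2}\geq
\bigl(\tfrac12(2m-2)^n\bigr)^{1/2}-\bigl((2m+2)^n-(2m-2)^n\bigr)^{1/2}.
\]
Hence $T(P_m)\geq1$ for large $m$.

For $\mu=(t,p)\in\Lambda$, define $T_\mu$ in the same way from the columns $\alpha_{-t}(x_k)$. We claim that
\begin{equation}\label{key}
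\cE(T(\theta_\mu(w)))=\cE(T_\mu(w))\quad\text{for every localized }w\in D .
\end{equation}
First let $w=bc$, where $b\in B$ is localized and $c\in C$ has compact spectrum. Since $c$ commutes with $M$ and $T\circ\theta_\mu=\theta_\mu\circ T_\mu$ on localized elements of $N$, \eqref{Liouville} gives
\[
\cE(T(\theta_\mu(b)c))=\cE(\theta_\mu(T_\mu(b)))c=\cE(T_\mu(b))c=\cE(T_\mu(bc)).
\]
Next let $b\in B$ be arbitrary, and let $f\in C_c^\infty(V)$ with $f(\bh)=\int\check f(s)\lambda_s\,ds$. If $f_1\in C_c(V)$ equals $1$ on a large enough cube, then
\[
f(\bh)bcf(\bh)=\int\check f(s)\,f(\bh)bf_1(\bh)\lambda_s\,\gamma_{-s}(c)\,ds .
\]
The integrands are of the first kind and are localized with a common $m$, so \eqref{key} holds for this element. The products $bc$ span a dense subspace of $D$. Hence \eqref{key} holds for all elements of $f(\bh)Df(\bh)$, and this proves the claim.

Let $Q$ be the projection onto $L^2(O,\cH)$. It commutes with $M$ and annihilates $J^O$. So the right side of \eqref{key} is annihilated by $Q$ for localized $w\in J^O$. Let $J'$ be the closed span of the ideals $\theta_\mu(J^O)$, $\mu\in\Lambda$. By \eqref{key} and continuity,
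\[
\cE\bigl(T(f(\bh)wf(\bh))\bigr)Q=0\quad\forall w\in J',\ f\in C_c^\infty(V).
\]
By Lemma \ref{resonance} and Lemma \ref{invariant}, $J'=(A\otimes I)\rtimes V$ for some invariant ideal $I\subset C$. Let $c\in I$ have compact spectrum, and take $g\in C_c(V)$ with $g(\bh)\geq P_m$ for a large $m$. Then $g(\bh)c$ is a localized element of $J'$, so $\cE(T(g(\bh)))\,cQ=0$. As $\cE(T(g(\bh)))\geq1$, we get $cQ=0$, and hence $\rho(c)=0$. Thus $I=0$ and $J^O=0$.
\end{proof}

\section{Criteria and classification}

We now combine Sections 5 and 6. In this section $A$ is a unital Kirchberg algebra, and twists are circle-valued Borel $2$-cocycles.

\begin{theorem}\label{main}
Suppose that $G$ has an open subgroup $G_0$ with a compact normal subgroup $K$ such that $G_0/K\cong\R^n$, where $n\geq0$. An action $\alpha:G\curvearrowright A$ is isometrically shift-absorbing if and only if the following conditions hold.
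\begin{enumerate}
\item $\alpha$ is pointwise outer.
\item $(A^K)'\cap A=\C$.
\item $A^K\rtimes_\omega H$ is simple for every closed subgroup $H\subset G_0/K$ and every twist $\omega$ on $H$.
\item $\alpha|G_0$ is equivariantly $\Oi$-stable.
\end{enumerate}
Conditions \textup{(1)--(3)} alone are equivalent to $\alpha\otimes\id_{\Oi}$ being isometrically shift-absorbing.
\end{theorem}
\begin{proof}
Assume (1)--(3). Then $A^K$ is simple, and $G_0/K\curvearrowright A^K$ is separating by Theorem \ref{vector}. By Theorem \ref{Lie} and Theorem \ref{char}, $\alpha\otimes\id_{\Oi}$ is isometrically shift-absorbing. If (4) holds as well, then $\alpha|G_0$ is isometrically shift-absorbing, and Theorem \ref{local} applies.

Conversely, suppose that $\alpha\otimes\id_{\Oi}$ is isometrically shift-absorbing. Theorem \ref{Lie} gives (1), (2) and the simplicity of $A^K$. By Lemma \ref{perm} and Theorem \ref{char}, the action $H\curvearrowright A^K$ is separating. Let $H$ act on $\K(L^2(H))$ through the $\bar\omega$-regular projective representation. Then $(A^K\otimes\K(L^2(H)))\rtimes H$ is simple and is Morita equivalent to $A^K\rtimes_\omega H$. This gives (3). If $\alpha$ itself is isometrically shift-absorbing, then (4) follows from Theorem \ref{known} (2), because $G_0$ is amenable.
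\end{proof}

\begin{corollary}\label{tdlc}
Let $K$ be a compact open subgroup of $G$. An action $\alpha:G\curvearrowright A$ is isometrically shift-absorbing if and only if it is pointwise outer, $A^K$ is purely infinite and simple, and $(A^K)'\cap A=\C$.
\end{corollary}
\begin{proof}
Sufficiency follows from Theorem \ref{known} (3) and Theorem \ref{local}. Conversely, Theorem \ref{main} shows that $A^K$ is simple with trivial relative commutant and is a corner of the $\Oi$-stable algebra $A\rtimes K$. So it is purely infinite.
\end{proof}

Every totally disconnected group has such a subgroup $K$, by van Dantzig's theorem.

\begin{corollary}\label{abelian}
An action $\alpha:G\curvearrowright A$ of an abelian group is isometrically shift-absorbing if and only if it is equivariantly $\Oi$-stable and $A\rtimes_\omega H$ is simple for every closed subgroup $H\subset G$ and every twist $\omega$ on $H$.
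\end{corollary}
\begin{proof}
Necessity is proved as in Theorem \ref{main}. For sufficiency, choose an open subgroup $G_0=\R^n\times K$ with $K$ compact. Condition (4) of Theorem \ref{main} is clear. Condition (3) holds because $A^K\rtimes_\omega H$ is a corner of a twisted crossed product of $A$ by $H\times K$.

To prove (1), suppose that $\alpha_g=\Ad u$, and let $H$ be the closure of $\langle g\rangle$. Since $A$ has trivial center, $\alpha_h(u)=\chi(h)u$ for a character $\chi$ of $H$. As $\chi(g)=1$, $\chi$ is trivial. So $u^*\lambda_g$ is a central multiplier of the simple algebra $A\rtimes H$. It is then a scalar, and the dual action shows that $g$ is the neutral element.

To prove (2), let $u$ be a non-zero eigenvector of $K$ in $(A^K)'\cap A$. Since $A^K$ has trivial center, we may assume that $u$ is unitary. As $A\rtimes K$ is simple, each spectral subspace of $A$ is an imprimitivity bimodule over $A^K$. The automorphism $\Ad u$ acts on it as a bimodule map, and hence as a scalar. These scalars form a character of $\hat K$, so $\Ad u=\alpha_k$ for some $k\in K$. By (1), $u$ is a scalar.
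\end{proof}

Gabe and Szab\'o prove that amenable isometrically shift-absorbing actions on stable Kirchberg algebras are cocycle conjugate if and only if they are $KK^G$-equivalent (\cite[Theorem F]{GS}). They also prove that an isometrically shift-absorbing action of $\R^n$ on a given Kirchberg algebra is unique up to cocycle conjugacy (\cite[Corollary 6.15]{GS}). We obtain the following.

\begin{corollary}\label{classify}
Let $\alpha$ and $\beta$ be amenable actions of $G$ on unital Kirchberg algebras, each satisfying the conditions of Corollary \ref{thmA}, Theorem \ref{main}, Corollary \ref{tdlc} or Corollary \ref{abelian}. Then $\alpha\otimes\id_\K$ and $\beta\otimes\id_\K$ are cocycle conjugate if and only if $\alpha$ and $\beta$ are $KK^G$-equivalent. If $G=\R^n$ and the two algebras are isomorphic, then $\alpha$ and $\beta$ are cocycle conjugate.
\end{corollary}

\begin{remark}\label{open}
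Two questions remain. First, for a general connected Lie group, such as $SL_2(\R)$, Theorem \ref{char} is the only criterion proved here. We do not know whether the test algebras $C$ can be replaced by twisted crossed products over closed subgroups. By Theorem \ref{Lie}, a criterion for connected Lie groups would give one for all groups. Second, when $n>0$, we do not know whether condition (4) of Theorem \ref{main} can be weakened to pure infiniteness of the algebras in (3). For $n=0$ it can, by Corollary \ref{tdlc}.
\end{remark}

\end{document}
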